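\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

\title{From Calabi--Yau moment maps to (quasi-)bisymplectic forms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bozec, Calaque and Scherotzke turns a relative $1$-Calabi--Yau structure on an
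additive or multiplicative noncommutative moment map into a bisymplectic or quasi-bisymplectic
structure. We give a short proof, common to both cases. It takes place in low degrees of the
ordinary Hochschild complex and makes no use of cyclic lifts.

The proof also shows that the $2$-form is determined by the moment map. As an application,
identifying this form after fusion, or for a quiver, comes down to checking a single equation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We work over a field $k$ of characteristic zero.

\subsubsection*{Noncommutative moment maps}

Hamiltonian spaces have a counterpart for associative algebras, the bisymplectic algebras of
Crawley-Boevey, Etingof and Ginzburg~\cite{CBEG}. For group-valued moment maps the counterpart
is Van den Bergh's notion of a quasi-bisymplectic algebra~\cite{VdB2}. Either structure consists
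of a noncommutative $2$-form $\omega$ on an algebra $A$ and an element $\Phi\in A$, subject to
three axioms: a formula for $d\omega$, a moment map equation, and a non-degeneracy condition.

\subsubsection*{Calabi--Yau structures}

The element $\Phi$ can also be seen as a morphism from $k[x]$ or $k[x^{\pm1}]$ to $A$, and one
can ask for a relative Calabi--Yau structure on this morphism, in the sense of Brav and
Dyckerhoff~\cite{BD}. The main theorem of Bozec, Calaque and Scherotzke
in~\cite[\S4.3 and \S5.2]{BCS} states that such a structure yields a (quasi-)bisymplectic one.

Their proof starts from the Ginzburg--Schedler model of negative cyclic homology~\cite{GS2},
which rests on the harmonic decomposition of noncommutative forms. The Calabi--Yau class of
$k[x^{\pm1}]$ is lifted to all orders in that model. A null-homotopy of its image is then an
infinite sequence of forms, the first of which is $\omega$. Non-degeneracy is obtained by
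transferring the null-homotopy to short resolutions.

\subsubsection*{Results}

We reprove this theorem, in both versions, as Theorem~\ref{main}. From the Calabi--Yau structure
we keep only one Hochschild $2$-chain $c$, whose boundary is the natural $1$-cycle $\gamma$
attached to $\Phi$. We read $c$ as a $2$-form and put $\omega=c/2$. The elementary identity
$bd+db=1-\kappa$ shows that $c$ is invariant under the Karoubi operator $\kappa$ up to a
boundary. Each axiom then follows in a few lines.
\[
\begin{array}{|c|c|}
\hline
\textbf{Hochschild complex} & \textbf{Noncommutative forms}\\
\hline\hline
bc=\gamma & \text{Moment map equation}\\
\hline
bB+Bb=0\ \text{ and }\ \HH_3(A)=0 & \text{Formula for }d\omega\\
\hline
\text{Cap product with }c & \text{Non-degeneracy}\\
\hline
\HH_2(A)=0 & \text{Uniqueness of }\omega\\
\hline
\end{array}
\]
The last line guarantees that our form is the one constructed in~\cite{BCS}. In particular the
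comparison of lagrangian structures in~\cite[\S6]{BCS}, which we do not revisit, concerns this
same form. We also observe that the $1$-smoothness hypothesis of the theorem can be dropped
(Remark~\ref{nosmooth}).

\subsection*{Outline of the paper}

Section~\ref{sec:forms} fixes notation and contains the two small computations we need.
Section~\ref{sec:main} recalls the definitions and proves the theorem. Section~\ref{sec:appl},
on which the theorem does not depend, applies uniqueness to fusion and to quivers.

\subsubsection*{Related works}

The theorem is due to~\cite{BCS}, but no result of that paper enters our proof. The calculus of
the operators $b,d,\kappa,B$ is taken from Cuntz and Quillen~\cite{CQ}. Ginzburg and Schedler
identify Hochschild homology with the kernel of the contraction $\iota_E$ on the Karoubi--de Rham
complex~\cite[\S4.1]{GS1}. Our closedness and uniqueness arguments are elementary instances of
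that idea. That Hochschild data should suffice is suggested by~\cite[\S2.2]{BCS2}, where
vanishing of Hochschild homology is used to show that cyclic lifts exist and are unique. The
passage from surjectivity to bijectivity in the additive case is Van den Bergh's
argument~\cite[\S3.1]{VdB2}. Naef~\cite{Naef} has a related uniqueness statement for Poisson
brackets with a given moment map in Kontsevich's Lie world. Finally, Pridham~\cite{Pridham}
relates Calabi--Yau and shifted bisymplectic structures in a general derived setting.

\section{Hochschild chains and noncommutative forms}\label{sec:forms}

Let $\cC$ be a $k$-linear category, concentrated in degree $0$, with a finite set $I$ of objects.
Let $A=\bigoplus_{i,j}\cC(i,j)$ be its path algebra and $e_i$ the identity of $i$. Set
$R=\bigoplus_i ke_i$, $\bar A=A/R$ and $A^e=A\otimes A^{\mathrm{op}}$. Bimodules over $\cC$ are
identified with $A$-bimodules, and complexes are graded homologically.

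\subsection{Hochschild chains}

Let $\Omega^n=A\otimes_R\bar A^{\otimes_Rn}$ be the space of noncommutative $n$-forms relative to
$R$, and let $\DR=\Omega/[\Omega,\Omega]$ be the quotient by graded commutators. We write
$\alpha\equiv\beta$ for equality in $\DR$.

Through $a_0\otimes\dots\otimes a_n\mapsto a_0\,da_1\cdots da_n$, the normalized Hochschild
complex of $\cC$ becomes
\[
C_n=\bigoplus_{i\in I}e_i\Omega^ne_i .
\]
This space is spanned by the monomials in which the $a_j$ are morphisms of $\cC$ forming a loop,
and formulas on $C_n$ are written for such monomials. Every class in $\DR^n$ has a representative
in $C_n$, because $e_i\alpha e_j=[e_i,e_i\alpha e_j]$ for $i\neq j$.

The Hochschild differential, the Karoubi operator and Connes' operator are given on $C_n$ by
\[
b(\alpha\,da)=(-1)^{n-1}[\alpha,a],\qquad
\kappa(\alpha\,da)=(-1)^{n-1}da\,\alpha,\qquad
B=(1+\kappa+\dots+\kappa^n)\,d ,
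\]
see~\cite[\S3]{CQ}. We use the standard identities
\begin{equation}\label{ids}
b^2=0,\qquad bB+Bb=0,\qquad bd+db=1-\kappa .
\end{equation}
The last one is checked by expanding both sides on $\alpha\,da$. The formulas also show that,
for $\alpha\in C_n$,
\begin{equation}\label{inDR}
b\alpha\equiv0,\qquad \kappa\alpha\equiv\alpha,\qquad B\alpha\equiv(n+1)\,d\alpha .
\end{equation}

The algebra $A$ is called \emph{$1$-smooth} if it is finitely generated over $R$ and $\Omega^1$ is
a projective bimodule. In that case $0\to\Omega^1\to A\otimes_RA\to A\to0$ is a projective
resolution, so $\HH_n(A)=0$ for $n\geq2$. As boundaries vanish in $\DR$, we obtain
\begin{equation}\label{vanish}
\alpha\in C_n,\quad n\geq2,\quad b\alpha=0\qquad\Longrightarrow\qquad\alpha\equiv0 .
\end{equation}

\subsection{Contractions}

Let $M=A\otimes A$ with its outer bimodule structure, and write its elements as
$m=m'\otimes m''$. The space $D=\mathrm{Der}_R(A,M)$ of double derivations is a bimodule for
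$(u\delta v)(a)=\delta(a)'v\otimes u\,\delta(a)''$. It contains
\[
E_i\colon a\mapsto ae_i\otimes e_i-e_i\otimes e_ia\qquad\text{and}\qquad E=\sum_iE_i ,
\]
and $E_i=e_iEe_i$. Each $\delta\in D$ defines a bimodule map $i_\delta\colon\Omega^1\to M$ with
$i_\delta(da)=\delta(a)$. The contraction $\iota_\delta\colon\DR^2\to\Omega^1$ of~\cite{CBEG} is
\begin{equation}\label{iota}
\iota_\delta(p\,dq\,dr)=\delta(q)''\,dr\,p\,\delta(q)'-\delta(r)''\,p\,dq\,\delta(r)' .
\end{equation}
For fixed $\omega$, the map $\iota(\omega)\colon D\to\Omega^1$,
$\delta\mapsto\iota_\delta\omega$, is a morphism of bimodules.

We give a name to the first half of~\eqref{iota}. Define
$j_\delta\colon\Omega^2=\Omega^1\otimes_A\Omega^1\to\Omega^1$ by
\[
j_\delta(\alpha\beta)=(i_\delta\alpha)''\,\beta\,(i_\delta\alpha)',\qquad\alpha,\beta\in\Omega^1 .
\]

\begin{lemma}\label{contr}
On $C_2$ we have $\iota_\delta=j_\delta(1+\kappa)$ and $\iota_E=b(1+\kappa)$. On $C_3$ we have
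$j_\delta b=0$.
\end{lemma}

\begin{proof}
Since $\kappa(p\,dq\,dr)=-dr\,p\,dq$, the first identity is~\eqref{iota}. For $\delta=E$ that
formula reads
\begin{equation}\label{iotaE}
\iota_E(p\,dq\,dr)=[dr\,p,q]-[p\,dq,r],
\end{equation}
which is $b\kappa(p\,dq\,dr)+b(p\,dq\,dr)$. Lastly, $j_\delta(a\alpha\beta)$ and
$j_\delta(\alpha\beta a)$ both equal $(i_\delta\alpha)''\beta a(i_\delta\alpha)'$. So $j_\delta$
vanishes on $[A,\Omega^2]$, which contains $bC_3$.
\end{proof}

\subsection{The forms attached to a moment map}\label{sec:gamma}

Let $T$ be $R[x]$ (the \emph{additive} case) or $R[x^{\pm1}]$ (the \emph{multiplicative} case).
It is the path algebra of $\coprod_ik[x_i]$ or of $\coprod_ik[x_i^{\pm1}]$, where $x_i=e_ix$.
Fix a functor $\mu$ from this category to $\cC$ which is the identity on objects. We view it as a
morphism of $R$-algebras $\mu\colon T\to A$, and set
\[
\Phi_i=\mu(x_i)\in e_iAe_i,\qquad \Phi=\sum_i\Phi_i .
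\]
The \emph{natural} $1$-Calabi--Yau structure on $T$ has underlying Hochschild cycle $z=dx$ in the
additive case, and $z=\frac12\big(x^{-1}dx-x\,d(x^{-1})\big)$ in the multiplicative case. In the
latter case put $\theta=\Phi^{-1}d\Phi$ and $\bar\theta=(d\Phi)\Phi^{-1}$. Define
$\gamma=\mu_*z\in C_1$ and $\eta\in C_3$ as follows.
\[
\begin{array}{|c|c|c|}
\hline
 & \gamma & \eta\\
\hline\hline
\text{Additive} & d\Phi & 0\\
\hline
\text{Multiplicative} & \frac12(\theta+\bar\theta) & \theta^3\\
\hline
\end{array}
\]

\begin{lemma}\label{gamma}
In both cases $B\gamma=2\,d\gamma=-b\eta$.
\end{lemma}

\begin{proof}
In the additive case all three terms are zero. In the multiplicative case
\[
2\,d\gamma=d(\Phi^{-1})\,d\Phi-d\Phi\,d(\Phi^{-1})=\bar\theta^2-\theta^2 .
\]
The middle expression is fixed by $\kappa$, so $B\gamma=(1+\kappa)d\gamma=2\,d\gamma$. Moreover
$b\eta=[\theta^2\Phi^{-1},\Phi]=\theta^2-\bar\theta^2$.
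\end{proof}

\section{From Calabi--Yau to (quasi-)bisymplectic structures}\label{sec:main}

\subsection{(Quasi-)bisymplectic structures}

\begin{definition}[\cite{CBEG,VdB2}]
Let $\omega\in\DR^2$.

In the additive case, $\omega$ is \emph{bisymplectic with moment map $\Phi$} if
$d\omega\equiv0$, if $\iota_{E_i}\omega=d\Phi_i$ for all $i$, and if
$\iota(\omega)\colon D\to\Omega^1$ is bijective.

In the multiplicative case, $(A,\omega,\Phi)$ is \emph{quasi-bisymplectic} if
\begin{itemize}
\item[($\mathbb B1$)] $d\omega\equiv\frac16\eta$;
\item[($\mathbb B2$)] $\iota_E\omega=\gamma$;
\item[($\mathbb B3$)] $\iota(\omega)(D)+A\,d\Phi\,A=\Omega^1$.
\end{itemize}
\end{definition}

These three conditions make sense in the additive case as well, and there they are sufficient.

\begin{lemma}[{cf.~\cite[\S3.1]{VdB2}}]\label{additive}
In the additive case, a form $\omega$ satisfying $(\mathbb B1)$--$(\mathbb B3)$ is bisymplectic
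with moment map $\Phi$.
\end{lemma}

\begin{proof}
We have $d\omega\equiv0$ and $\iota_{E_i}\omega=e_i(\iota_E\omega)e_i=d\Phi_i$. The image of
$\iota(\omega)$ is a sub-bimodule containing $d\Phi$, so it is all of $\Omega^1$ by
($\mathbb B3$). For $\delta,\varepsilon\in D$, formula~\eqref{iota} gives
\[
i_\delta\,\iota_\varepsilon(p\,dq\,dr)=
\varepsilon(q)''\delta(r)'\otimes\delta(r)''p\,\varepsilon(q)'
-\varepsilon(r)''p\,\delta(q)'\otimes\delta(q)''\varepsilon(r)' .
\]
This changes sign if we exchange $\delta$ with $\varepsilon$ and flip the two tensor factors.
Hence $\iota_\delta\omega=0$ forces $i_\delta(\iota_\varepsilon\omega)=0$ for every
$\varepsilon$. By surjectivity $i_\delta=0$, that is $\delta=0$.
\end{proof}

\subsection{Relative Calabi--Yau structures}

Let $S$ be a homologically smooth algebra, meaning that $S$ is perfect over $S^e$, and set
$S^\vee=\mathbb R\mathrm{Hom}_{S^e}(S,S^e)$. There is an equivalence
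\[
(-)^\flat\colon\ S\Lotimes_{S^e}S\longrightarrow\mathbb R\mathrm{Hom}_{S^e}(S^\vee,S),
\]
obtained by evaluating $S^\vee$ on the first tensor factor.

\begin{definition}[{\cite{BD}, in the formulation of~\cite[\S2.1]{BCS2}}]
Assume that $A$ is homologically smooth. A \emph{relative $1$-Calabi--Yau structure} on $\mu$ is a
negative cyclic $1$-cycle of $T$, together with a null-homotopy of its image under $\mu$, with the
following property. If $z_0$ is the underlying Hochschild cycle, then $z_0^\flat$ is an
equivalence, and the null-homotopy makes
\begin{equation}\label{fibre}
A^\vee[1]\longrightarrow T^\vee[1]\Lotimes_{T^e}A^e
\overset{z_0^\flat}{\simeq}T\Lotimes_{T^e}A^e\longrightarrow A
\end{equation}
a homotopy fiber sequence.
\end{definition}

Suppose that we are given such a structure, inducing the natural one on $T$. Then $z_0$ is
homologous to $z$, and after transporting the null-homotopy we may take $z_0=z$. The underlying
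Hochschild null-homotopy is a chain
\[
c\in C_2\qquad\text{with}\qquad bc=\gamma .
\]
Only $c$ and the sequence~\eqref{fibre} will be used. The next lemma unwinds the latter in one
degree.

\begin{lemma}\label{cap}
Every $\alpha\in\Omega^1$ is congruent modulo $A\,d\Phi\,A$ to $j_\delta c$ for some
$\delta\in D$.
\end{lemma}

\begin{proof}
For $S=T$ or $A$, let $P_S$ be the normalized bar resolution of $S$ over $R$. Let
\[
C^*(S,M)=\mathrm{Hom}_{S^e}(P_S,M),\qquad C_*(S,M)=M\otimes_{S^e}P_S
\]
be the Hochschild cochains and chains with coefficients in $M$. They compute the four terms
of~\eqref{fibre}, which becomes
\[
C^*(A,M)[1]\xrightarrow{\ \mu^*\ }C^*(T,M)[1]\xrightarrow{\ z^\flat\ }
C_*(T,M)\xrightarrow{\ \mu_*\ }C_*(A,M).
\]
To compute $(-)^\flat$, we lift a Hochschild chain to $P_S\otimes_{S^e}P_S$ and evaluate a cochain
on the first factor. A lift is provided by the deconcatenation map $P_S\to P_S\otimes_SP_S$,
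which is a chain map and is natural in $S$. The result, up to Koszul signs, is the usual cap
product
\[
(a_0\otimes\dots\otimes a_n)\cap\varphi
=a_0\,\varphi(a_1,\dots,a_p)\otimes a_{p+1}\otimes\dots\otimes a_n,\qquad\varphi\in C^p(S,M).
\]
By naturality, the composite of the three arrows is $\gamma\cap-$, and its null-homotopy is
$c\cap-$. To say that~\eqref{fibre} is a fiber sequence is therefore to say that
\begin{equation}\label{lefschetz}
C^*(A,M)[2]\longrightarrow\mathrm{Cone}(\mu_*),\qquad
\varphi\longmapsto(\pm z\cap\mu^*\varphi,\ \pm c\cap\varphi)
\end{equation}
is a quasi-isomorphism. The signs depend only on the degree of $\varphi$.

We look at degree $1$. On the left, the cycles are the elements of $D$. On the right, the chains
are $C_0(T,M)\oplus C_1(A,M)$. The map $\mu_*$ is the identity of $M/[R,M]$ in degree $0$, so
every $v\in C_1(A,M)$ is the second component of a cycle. Surjectivity of~\eqref{lefschetz} on
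$H_1$ thus gives, for every such $v$, some $\delta\in D$ with
\begin{equation}\label{onto}
v-c\cap\delta\ \in\ \mu_*C_1(T,M)+b\,C_2(A,M).
\end{equation}

Now consider the surjection
\[
\pi\colon C_1(A,M)=M\otimes_{R^e}\bar A\longrightarrow\Omega^1,\qquad
m\otimes a\longmapsto m''\,da\,m' .
\]
It kills boundaries, since
\[
\pi b(m\otimes a_1\otimes a_2)=m''\big(a_1\,da_2-d(a_1a_2)+(da_1)a_2\big)m'=0 .
\]
It maps $\mu_*C_1(T,M)$ into $A\,d\Phi\,A$, by the Leibniz rule. Finally
$\pi(c\cap\delta)=j_\delta c$, because
\[
\pi\big(p\,\delta(q)\otimes r\big)=\delta(q)''\,dr\,p\,\delta(q)'=j_\delta(p\,dq\,dr).
\]
Choose $v$ with $\pi(v)=\alpha$ and apply $\pi$ to~\eqref{onto}.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{main}
Assume that $A$ is $1$-smooth, and that $\mu$ carries a relative $1$-Calabi--Yau structure
inducing the natural structure on each $k[x_i]$, respectively on each $k[x_i^{\pm1}]$. Let $\omega$
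be the class of $\frac12c$ in $\DR^2$.
\begin{enumerate}
\item In the additive case, $\omega$ is bisymplectic with moment map $\Phi$.
\item In the multiplicative case, $(A,\omega,\Phi)$ is quasi-bisymplectic.
\item In both cases, $\omega$ is the only element of $\DR^2$ such that $\iota_E\omega=\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{additive}, the first two statements amount to ($\mathbb B1$)--($\mathbb B3$).
From~\eqref{ids} and Lemma~\ref{gamma} we get
\begin{equation}\label{key}
c-\kappa c=b\,dc+d\gamma=b\big(dc-\tfrac12\eta\big).
\end{equation}
Both $b$ and $j_\delta$ vanish on boundaries, so they take the same value on $c$ as on
$\kappa c$. Lemma~\ref{contr} now gives
\[
\iota_E\omega=\tfrac12\,b(c+\kappa c)=\gamma
\qquad\text{and}\qquad
\iota_\delta\omega=\tfrac12\,j_\delta(c+\kappa c)=j_\delta c .
\]
The first equation is ($\mathbb B2$). The second turns Lemma~\ref{cap} into ($\mathbb B3$).

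Next, $b(Bc-\eta)=-B\gamma-b\eta=0$ by~\eqref{ids} and Lemma~\ref{gamma}. Hence $Bc\equiv\eta$
by~\eqref{vanish}, and~\eqref{inDR} yields
\[
6\,d\omega\equiv3\,dc\equiv Bc\equiv\eta ,
\]
which is ($\mathbb B1$).

For uniqueness, let $w\in C_2$ satisfy $\iota_Ew=0$. Then $w+\kappa w$ is a cycle by
Lemma~\ref{contr}, so $2w\equiv w+\kappa w\equiv0$ by~\eqref{inDR} and~\eqref{vanish}.
\end{proof}

\begin{remark}
One may prefer to define $(-)^\flat$ by evaluation on the second factor. This replaces
$j_\delta c$ by $\pm j_\delta\kappa c$ in Lemma~\ref{cap}, which by~\eqref{key} makes no
difference.
\end{remark}

\begin{remark}\label{nosmooth}
We used $1$-smoothness only through~\eqref{vanish}, and~\eqref{vanish} already follows from the
Calabi--Yau hypothesis. Indeed, the cone in~\eqref{lefschetz} has no homology in degrees $\leq0$,
so $\mathrm{Ext}^n_{A^e}(A,A^e)=0$ for $n\geq2$. Being perfect, $A$ has a finite resolution
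$Q_n\to\dots\to Q_0$ by finitely generated projective bimodules. If $n\geq2$, then
$Q_{n-1}^\vee\to Q_n^\vee$ is onto, hence split. So $Q_n\to Q_{n-1}$ is a split injection, and
the resolution can be shortened. Thus $A$ has projective dimension at most $1$ as a bimodule,
which gives~\eqref{vanish}. Theorem~\ref{main} therefore holds without the assumption that $A$ is
$1$-smooth.
\end{remark}

\section{Fusion and quivers}\label{sec:appl}

By Theorem~\ref{main}(3), the form attached to a Calabi--Yau moment map can be recognized from
($\mathbb B2$) alone, without knowing the null-homotopy. This shortens the identifications made
in~\cite[\S4.3, \S5.3 and \S5.4]{BCS}. For an endomorphism $g$, we write $\gamma(g)=dg$ in the
additive case and $\gamma(g)=\frac12\big(g^{-1}dg+(dg)g^{-1}\big)$ in the multiplicative case.

\subsection{Fusion}

Keep the hypotheses of Theorem~\ref{main}. Let $F\colon\cC\to\cC^f$ be the functor to the pushout
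which identifies two objects $1$ and $2$, and put $g=F(\Phi_1)$ and $h=F(\Phi_2)$. The
\emph{fused moment map} has component $g+h$, respectively $gh$, at the merged object, and
$F(\Phi_i)$ at the other objects. Let $\omega^f$ be the class of $\frac12F_*c$.

\begin{corollary}
Consider any relative $1$-Calabi--Yau structure on the fused moment map which induces the natural
structures, such as the one obtained in~\cite{BCS} by composing with the pair-of-pants cospan.
Its associated form is $\omega^f$ in the additive case, and
\[
\omega^f-\tfrac12\,g^{-1}dg\,(dh)h^{-1}
\]
in the multiplicative case.
\end{corollary}

\begin{proof}
By Remark~\ref{nosmooth}, Theorem~\ref{main} applies to $\cC^f$, so we only have to check
($\mathbb B2$). As $F_*$ commutes with $b$ and $\kappa$, Lemma~\ref{contr} gives
\[
\iota_E\omega^f=F_*\gamma=\gamma(g)+\gamma(h)+\sum_{i\neq1,2}\gamma(F\Phi_i).
\]
This settles the additive case. In the multiplicative case
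$g^{-1}dg\,(dh)h^{-1}\equiv(gh)^{-1}dg\,dh$, and by~\eqref{iotaE}
\begin{align*}
\iota_E\big((gh)^{-1}dg\,dh\big)
&=(dh)h^{-1}-g(dh)(gh)^{-1}-(gh)^{-1}(dg)h+g^{-1}dg\\
&=2\big(\gamma(g)+\gamma(h)-\gamma(gh)\big).\qedhere
\end{align*}
\end{proof}

\subsection{Quivers}

Let $Q$ be a finite quiver, and let $A$ be the path algebra of its double with all the elements
$1+aa^*$ and $1+a^*a$ inverted. The multiplicative preprojective relation defines a moment map
$\Phi$. It carries a relative $1$-Calabi--Yau structure inducing the natural
ones~\cite[Theorem~4.8]{BCS2}. It is also the moment map of a quasi-bisymplectic form constructed
by Van den Bergh~\cite[\S8]{VdB2}.

\begin{corollary}
For the same ordering of the factors of $\Phi$, the form associated with the Calabi--Yau structure
is Van den Bergh's.
\end{corollary}

\begin{proof}
Both forms satisfy ($\mathbb B2$), so Theorem~\ref{main}(3) applies.
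\end{proof}

\begin{example}
Take a single arrow $a=e_2ae_1$, and set $u=e_1+a^*a$ and $v=e_2+aa^*$, so that $\Phi=u^{-1}+v$.
Using $au^{-1}=v^{-1}a$ and $u^{-1}a^*=a^*v^{-1}$ in~\eqref{iotaE}, we find
\begin{align*}
\iota_E(u^{-1}da^*\,da)&=(da)a^*v^{-1}-a^*(da)u^{-1}-u^{-1}(da^*)a+v^{-1}a\,da^*,\\
\iota_E(v^{-1}da\,da^*)&=(da^*)au^{-1}-a(da^*)v^{-1}-v^{-1}(da)a^*+u^{-1}a^*da .
\end{align*}
The difference is $2\gamma(v)-2\gamma(u)=2\gamma(v)+2\gamma(u^{-1})$. Hence
\[
\omega=\tfrac12\big(u^{-1}da^*\,da-v^{-1}da\,da^*\big),
\]
in agreement with~\cite[\S5.4.1]{BCS}.
\end{example}

\end{document}
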